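\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsmath,amsthm}

\def\T{^{\sf T}}
\def\eins{\mathbf 1}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\cal C}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}
\newcommand{\NN}{{\cal N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Uad}{U_{\rm ad}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Discrete Adjoint Multistep Methods in Optimal Control:\\
a Sharp Order Barrier and Full Order on Graded Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear multistep methods lose accuracy in the first-discretize-then-optimize approach to optimal control, because their discrete adjoints are inconsistent near the ends of the time interval. We determine how much of this loss is unavoidable and how it can be removed. On uniform grids, no choice of starting and end steps lets a method of order $q$ produce controls of order higher than $\lfloor q/2\rfloor+1$ in the maximum norm. Every strongly zero-stable method attains this order with suitable boundary steps. After a change of the time variable which is flat at both ends, every such method needs no boundary steps at all and converges with the full order $q$ for state, adjoint and control. For strongly $A(\vartheta)$-stable methods the error constant is independent of the stiffness, for a class of problems that includes semilinear parabolic boundary control. Without control constraints, H\"older continuity of the solution is the only regularity needed. This gives order six for BDF6, and any prescribed order for other formulas, with one implicit solve per step.
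\end{abstract}

\section{Introduction}
We study time discretizations of the optimal control problem
\begin{equation}\label{OCP}
\mbox{minimize }\CC\big(y(T)\big)\quad\mbox{subject to}\quad
y'=f(y,u),\quad y(0)=y_0,\quad u(t)\in\Uad,
\end{equation}
with state $y(t)\in\R^m$ and a closed convex set $\Uad\subset\R^d$. Let $N_U(u)$ be the normal cone of $\Uad$ at $u$. A local solution and its adjoint $p$ satisfy
\begin{equation}\label{KKT}
p'=-f_y(y,u)\T p,\qquad p(T)=\nabla\CC\big(y(T)\big),\qquad -f_u(y,u)\T p\in N_U(u).
\end{equation}
In the \emph{first-discretize-then-optimize} approach, the differential equation in \eqref{OCP} is replaced by a time-stepping scheme and the resulting finite-dimensional problem is solved. The discretization of \eqref{KKT} is then dictated by the forward scheme, and it may be much less accurate.

For Runge--Kutta methods the additional order conditions are known from Hager \cite{Hager} and Bonnans and Laurent-Varin \cite{BLV}. High order is available there, but the stages are either coupled or of low stage order, and order reduction occurs in boundary control of parabolic equations \cite{LSheat}. Multistep methods such as the backward differentiation formulas (BDF) need only one solve of size $m$ per step and have no internal stages of low order. Their discrete adjoints, however, are inconsistent in the initialization steps and on general variable grids, see Sandu \cite{Sandu}. Beigel et al.\ \cite{Beigel} therefore interpret BDF adjoints in a weak sense, and Albi et al.\ \cite{Albi} report a loss of order for Adams methods.

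After a first attempt in \cite{SLW}, Lang and Schmitt \cite{LS22} attacked the difficulty by special first and last steps in the framework of Peer methods. Their best schemes use BDF3 in the interior and have order three for the state and two for the adjoint. The pair $(3,3)$ could not be reached within their ansatz. Later Peer triplets have order pairs $(3,3)$ and $(4,3)$, admit variable steps, and use fully implicit boundary steps \cite{LS22b,LS24,LS25,LS25b}. Estimates for stiff semilinear systems with a moderately Lipschitz nonlinearity are developed in \cite{LS26}. For multistep methods, higher order of the discrete adjoints is described as an unsolved problem in \cite{LS24,LS25b}.

We solve this problem for all strongly zero-stable linear multistep methods. Let $q$ be the order of the method.
\begin{enumerate}
\item
On uniform grids the loss of order cannot be repaired. Whatever boundary steps are used, the orders $r$ of the state and $r'$ of the adjoint satisfy $r+r'\le q+2$. The best possible order of the control is exactly $\lfloor q/2\rfloor+1$ (Corollary~\ref{CBar} and Theorem~\ref{TSharp}). In particular, $(3,3)$ is impossible for BDF3.
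\item
If the method is applied in a time variable that is flat at $0$ and $T$, it needs neither a starting nor an end procedure. Under the usual coercivity condition, and for any length $T$, the discrete problem has a strict local minimizer whose state, adjoint and control all have order $q$ (Theorem~\ref{TMain}).
\item
For strongly $A(\vartheta)$-stable methods this bound is uniform in the stiffness. The control operator and the nonlinearity may be unbounded relative to the norm of the state, and the data need not be compatible with the boundary conditions. Such methods exist for every $q$.
\end{enumerate}

Several tools are adapted from other areas. The barrier is a relative of the theorem that the interior order of a diagonal-norm summation-by-parts operator is at least twice its boundary order \cite{KS,LLN}. Transformations that are flat at the end points are classical in quadrature and for integral equations \cite{SagSz,MS}. Graded steps for nonsmooth parabolic initial value problems are used in \cite{LiMa}, and variable-step multistep methods for sectorial operators are analyzed in \cite{LeRoux}. The passage from a linearized to a nonlinear optimality system follows \cite{Robinson,DH,Hager}.

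Section~\ref{SScheme} introduces the schemes and their adjoints. The barrier is proved in Section~\ref{SBar} and the convergence theorem in Section~\ref{SConv}. Section~\ref{SConstr} constructs optimal boundary steps and stiffly stable formulas of any order. Section~\ref{SHeat} treats a boundary control problem.

\section{Linear multistep methods: the forward and adjoint schemes}\label{SScheme}
We write a $k$-step method as
\begin{equation}\label{LMM}
\sum_{l=0}^k\alpha_lY_{n-l}=h\sum_{l=0}^k\beta_lF_{n-l},\qquad F_n=f(Y_n,U_n),
\end{equation}
where $\alpha_0\ne0$ and $(\alpha_k,\beta_k)\neq(0,0)$. The polynomials $\alpha(\zeta)=\sum\alpha_l\zeta^l$ and $\beta(\zeta)=\sum\beta_l\zeta^l$ have no common zero, and $\beta(1)=1$. The method has order $q\ge1$ if
\begin{equation}\label{ord}
R(z):=\alpha(e^{-z})-z\beta(e^{-z})=c_qz^{q+1}+O(z^{q+2}),\qquad c_q\ne0.
\end{equation}
Throughout it is \emph{strongly zero-stable}, that is, $\tilde\alpha(\zeta):=\alpha(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$. Then $1/\alpha$ has bounded Taylor coefficients, and for some $\rho<1$
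\begin{equation}\label{omega}
\frac{\beta(\zeta)}{\alpha(\zeta)}=\sum_{n\ge0}\omega_n\zeta^n,\qquad|\omega_n-1|\le C\rho^n .
\end{equation}
We put $\omega_n=0$ for $n<0$. All Adams methods and BDF1--BDF6 are strongly zero-stable.

For $0<\vartheta<\pi/2$ let $\Sigma=\{z:|\arg z|\le\vartheta\}\cup\{0\}$. The method is \emph{strongly $A(\vartheta)$-stable} if $\beta(\zeta)\neq0$ and $\alpha(\zeta)+z\beta(\zeta)\ne0$ for all $|\zeta|\le1$ and $z\in\Sigma\setminus\{0\}$. BDF1--BDF6 have this property for every $\vartheta$ below their stability angles \cite[Section V.2]{HW}.

\subsection{General boundary steps}
Together with arbitrary starting and end procedures, a complete scheme has the form
\begin{equation}\label{gen}
LY=a\otimes y_0+KF(Y,U),\qquad y_h(T)=w\T Y.
\end{equation}
Here $Y$ and $U$ collect all stages, $L$ is nonsingular, $L\eins=a$ and $w\T\eins=1$. Kronecker products with the identity are suppressed. Stage $j$ has a node $t_j$, and every stage control $U_j$ is an optimization variable. The multipliers $\Lambda$ of the discrete problem satisfy
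\begin{equation}\label{genadj}
L\T\Lambda=w\otimes\nabla\CC\big(y_h(T)\big)+F_Y\T K\T\Lambda,\qquad
-f_u(Y_j,U_j)\T(K\T\Lambda)_j\in N_U(U_j).
\end{equation}
The \emph{weights} of the scheme are $b=K\T L^{-{\sf T}}w$. As in \cite{Hager}, the \emph{discrete adjoint} is $P_j=(K\T\Lambda)_j/b_j$. This is the quantity that matters for optimization, since the gradient of the discrete objective with respect to $U_j$ is $b_jf_u\T P_j$. For positive weights we write $L^{-1}K=(\kappa_{nj}b_j)$ and obtain
\begin{align}
Y_n&=y_0+\sum_j\kappa_{nj}b_jF_j,\qquad y_h(T)=y_0+\sum_jb_jF_j,\label{RKf}\\
P_j&=\nabla\CC\big(y_h(T)\big)+\sum_n\kappa_{nj}b_nf_y(Y_n,U_n)\T P_n.\label{RKa}
\end{align}

\subsection{The graded scheme}
Fix $\gamma>1$ and a positive function $\psi\in C^\infty[0,1]$, scaled so that
\begin{equation}\label{phi}
\varphi(\tau)=\int_0^\tau\big(s(1-s)\big)^{\gamma-1}\psi(s)\,ds
\end{equation}
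satisfies $\varphi(1)=T$. Extend $\varphi$ by constants outside $[0,1]$ and put
\[
t_n=\varphi(n/N),\qquad b_n=\varphi'(n/N)/N.
\]
Thus $b_n>0$ for $0<n<N$, and $b_n=0$ otherwise. Applying \eqref{LMM} with step $1/N$ to $dy/d\tau=\varphi'(\tau)f(y,u)$ gives the \emph{graded scheme}
\begin{equation}\label{grad}
\sum_{l=0}^k\alpha_lY_{n-l}=\sum_{l=0}^k\beta_lb_{n-l}F_{n-l}\quad(n\ge1),\qquad Y_n=y_0\quad(n\le0),
\end{equation}
with $y_h(T)=\lim_{n\to\infty}Y_n$. The coefficients $\alpha_l,\beta_l$ are those of the constant-step method. No limit has to be computed: summing \eqref{grad} shows that $y_h(T)=\sum_l\tilde\alpha_lY_{n-l}$ for every $n\ge N+k-1$.

The scheme has the form \eqref{RKf} with $\kappa_{nj}=\omega_{n-j}$. Hence its adjoint \eqref{RKa} is the same scheme run backwards,
\begin{equation}\label{gradadj}
\sum_{l=0}^k\alpha_lP_{n+l}=\sum_{l=0}^k\beta_lb_{n+l}f_y(Y_{n+l},U_{n+l})\T P_{n+l}\quad(n<N),
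\end{equation}
with $P_n=\nabla\CC(y_h(T))$ for $n\ge N$. For BDF, a group of $k$ steps is a Peer step in the sense of \cite{LS22}, with triangular leading matrix and positive diagonal $K_n$.

\section{An order barrier}\label{SBar}
Consider equidistant points $t_n=t_0+nh$. The terms of the Lagrangian that couple the indices $\le n$ with the indices $>n$ form the flux
\begin{equation}\label{flux}
\QQ_n(\Lambda;Y,F)=-\sum_{e>n\ge s}\Lambda_e\big(\alpha_{e-s}Y_s-h\beta_{e-s}F_s\big),
\end{equation}
where $\alpha_l=\beta_l=0$ for $l>k$. Polynomials are identified with their grid values. For a polynomial $\pi$ let $\tilde\pi$ be the polynomial with $\sum_l\beta_l\tilde\pi(t+lh)=\pi(t)$. By \eqref{ord},
\begin{equation}\label{pitilde}
\sum_l\alpha_l\tilde\pi(t+lh)=-h\pi'(t)\qquad\mbox{if }\deg\pi\le q.
\end{equation}
For polynomials $\pi,v$ we put
\[
Q_n(\pi,v)=\QQ_n(\tilde\pi;v,v'),\qquad
\mu_n(v)=\Big(\frac{h\partial_t}{1-e^{-h\partial_t}}\,v\Big)(t_n).
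\]

\begin{lemma}\label{LFlux}
a) If \eqref{LMM} holds at the index $n$ and $\deg\pi\le q$, then
\[
\QQ_n(\tilde\pi;Y,F)-\QQ_{n-1}(\tilde\pi;Y,F)=h\big(\pi'(t_n)Y_n+\pi(t_n)F_n\big).
\]
b) If $\deg\pi+\deg v\le q$, then
\begin{equation}\label{Qform}
Q_n(\pi,v)=\mu_n(\pi v)+c_qh^q\sum_{i+j=q}(-1)^i\pi^{(i)}v^{(j)}.
\end{equation}
\end{lemma}
\pf a) By \eqref{LMM} the difference equals $-\sum_l\tilde\pi(t_{n+l})(\alpha_lY_n-h\beta_lF_n)$. Now use \eqref{pitilde}.

b) After shifting and scaling we may take $h=1$, $n=0$ and $t_0=0$. Use the generating functions $\pi=e^{xt}$ and $v=e^{zt}$, so that $\tilde\pi=\pi/\beta(e^x)$. Since
$\sum_{n=1}^le^{xn+z(n-l)}=(e^{xl}-e^{-zl})/(1-e^{-x-z})$, we get
\begin{align*}
Q_0(e^{xt},e^{zt})&=\frac{\alpha(e^{-z})-z\beta(e^{-z})-\alpha(e^x)+z\beta(e^x)}{\beta(e^x)(1-e^{-x-z})}\\
&=\frac{x+z}{1-e^{-x-z}}\Big(1+\frac{R(z)-R(-x)}{(x+z)\beta(e^x)}\Big).
\end{align*}
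The first factor generates $\mu_0(\pi v)$. The bracket equals $1+c_q\sum_{i+j=q}(-x)^iz^j$ up to terms of total degree $>q$. Comparing coefficients gives \eqref{Qform}.\qed

\medskip
Accurate boundary steps would force the flux to depend on the product $\pi v$ only. The alternating signs in \eqref{Qform} prevent this. To turn the observation into an error bound we use one test problem with $\Uad=\R^{2q}$:
\begin{equation}\label{test}
\begin{split}
&\mbox{minimize }\sum_{i=0}^{q-1}T^iz_i(T)+\int_0^T\Big(\frac12\sum_{j=1}^q(u_j-y_j)^2+\sum_{i=0}^{q-1}\big(\tfrac12\hat u_i^2-it^{i-1}z_i\big)\Big)dt\\
&\mbox{subject to }y_j'=jt^{j-1},\quad z_i'=\hat u_i,\quad y_j(0)=z_i(0)=0.
\end{split}
\end{equation}
The integral is represented by an extra state variable, and explicit functions of $t$ are evaluated at the nodes. The problem is strictly convex and has the solution $u_j=y_j=t^j$, $\hat u_i=-t^i$. The adjoint of $z_i$ is $t^i$.

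We say that \eqref{gen} has a \emph{regular window} with step $h$ if its stages and equations can be numbered by consecutive integers so that
\begin{itemize}
\item the equations $1,\ldots,2k$ are \eqref{LMM}, and $t_n=t_0+nh$ for $1-k\le n\le2k$;
\item the equations with numbers $\le0$ contain only stages with numbers $\le0$;
\item the equations with numbers $>2k$, and $y_h(T)$, contain only stages with numbers $>k$.
\end{itemize}
Nothing else is assumed about the steps before or after the window. In particular, the number of their stages, their nodes and their coefficients may depend on $h$.

\begin{theorem}\label{TBar}
Let $q\ge2$, and let \eqref{gen} have a regular window. Suppose that $|t_s|\le\Delta\le T$ for $s\le2k$, and $\sum_{s\le0}|b_s|\le\Gamma\Delta$. At a stationary point of the discretization of \eqref{test}, let $\eta_y$ and $\eta_p$ be the largest errors of the controls $u_j$ and $\hat u_i$, respectively, over the stages $s\le 2k$ with $b_s\neq0$. Put $\eta_b=\max_{1-k\le n\le k}|b_n/h-1|$. Then
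\begin{equation}\label{bar1}
h^q\le C\Big(\Delta^i\eta_y+\Delta^{q-1-i}(\eta_p+\eta_b)+\eta_y(\eta_p+\eta_b)\Big),\qquad0\le i\le q-2,
\end{equation}
and
\begin{equation}\label{bar2}
\eta_y+\eta_p+\eta_b\ge C^{-1}h^q\Delta^{-\lfloor(q-1)/2\rfloor},
\end{equation}
where $C$ depends only on $\Gamma$, $T$ and the method \eqref{LMM}.
\end{theorem}
\pf The window implies $h\le\Delta$. Hence \eqref{bar1} is trivial for $\eta_b>1/2$, and we assume $\eta_b\le1/2$. Put $\eta=\eta_p+\eta_b$.

Let $\pi=t^i$ and $v=t^j$ with $i+j=q$ and $j\ge1$. Let $Y$ be the stage values of $y_j$, and let $\Lambda$ be the multipliers of $z_i$. The multiplier of the extra state variable is $L^{-{\sf T}}w$. With componentwise products, \eqref{gen} and \eqref{genadj} give
\[
LY=Kv',\qquad L\T\Lambda=\pi(T)w-b\pi',\qquad K\T\Lambda=bP,
\]
where $-P$ is the vector of stage values of $\hat u_i$. Moreover, $Y_s$ equals the stage value of $u_j$ whenever $b_s\neq0$. So $\eta_y$ bounds the state error $Y_s-v(t_s)$, and $\eta_p$ bounds the adjoint error $P_s-\pi(t_s)$, at the stages under consideration.

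Multiply the equations with numbers $\le0$ by $\Lambda$, add them, and use the two relations for $\Lambda$. The result is
\begin{equation}\label{green}
\sum_{s\le0}b_s\big(\pi'(t_s)Y_s+P_sv'(t_s)\big)=\QQ_0(\Lambda;Y,v').
\end{equation}
The left side differs from $\sum_{s\le0}b_sqt_s^{q-1}$ by at most $C(\Delta^i\eta_y+\Delta^j\eta_p)$. For the right side, \eqref{pitilde} shows that $D_n=\Lambda_n-\tilde\pi(t_n)$ satisfies
\[
\sum_l\alpha_lD_{n+l}=(h-b_n)\pi'(t_n),\qquad
\sum_l\beta_lD_{n+l}=\frac{b_n}hP_n-\pi(t_n),\qquad1\le n\le k.
\]
The matrix of these $2k$ equations is the Sylvester matrix of $\alpha$ and $\beta$, which is nonsingular. Thus $|D_n|\le C\eta$ for $1\le n\le2k$. In the window we have $|\tilde\pi|\le C\Delta^i$ and $|v|+h|v'|\le C\Delta^j$. Therefore \eqref{green} and \eqref{Qform} yield
\[
\Big|\mu_0(t^q)-\sum_{s\le0}b_sqt_s^{q-1}+(-1)^ii!\,j!\,c_qh^q\Big|\le C\big(\Delta^i\eta_y+\Delta^j\eta+\eta_y\eta\big).
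\]
The first two terms do not depend on $i$, and the third changes its sign from $i$ to $i+1$. Subtracting the two cases gives \eqref{bar1}.

Finally take $i=\lfloor(q-1)/2\rfloor$ and $E=\eta_y+\eta$. Then $h^q\le C(\Delta^iE+E^2)$. Since $\Delta^i\ge h^i\ge h^{q/2}/C$, this implies \eqref{bar2}.\qed

\medskip
The usual situation is that of \emph{fixed boundary steps}. Here $h=T/N$, and \eqref{LMM} is used everywhere except in a starting and an end procedure. These involve a fixed number of stages within distance $O(h)$ of $0$ and $T$, and their entries in $L$, $K/h$, $a$ and $w$ do not depend on $N$.

\begin{corollary}\label{CBar}
Let $q\ge2$, and let a scheme with fixed boundary steps satisfy $\sum_jb_j\to T$, as convergence for $y'=1$ requires. Then for all small $h$ the maximal control error at any stationary point of the discretization of \eqref{test} is at least $h^{\lfloor q/2\rfloor+1}/C$. If the state and the discrete adjoint converge in the maximum norm with integer orders $1\le r,r'\le q$, then
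\[
r+r'\le q+2 .
\]
\end{corollary}
\pf In the regular steps, $\Lambda^0=L^{-{\sf T}}w$ solves $\sum_l\alpha_l\Lambda^0_{n+l}=0$ with terminal values independent of $N$. Hence $\Lambda_n^0=\bar\Lambda+O(\rho^{N-n})$ with a constant $\bar\Lambda$, all weights are $O(h)$, and $\sum_jb_j=\bar\Lambda T+O(h)$. So $\bar\Lambda=1$.

A window at a fixed number of steps from the start therefore has $\Delta=O(h)$, bounded $\Gamma$, and $\eta_b=O(\rho^N)$. The first assertion follows from \eqref{bar2}. If $r+r'\ge q+3$, then $r\ge3$, and \eqref{bar1} with $i=q+1-r$ gives the contradiction $h^q=O(h^{q+1})$.\qed

\begin{remark}
For $q\ge3$ and window weights with $\eta_b=O(h^q)$, \eqref{bar2} also rules out order $q$ for every starting procedure that is confined to an interval of length $\Delta\to0$. It does not help to use very small steps there. The scheme has to be changed on a fixed part of $[0,T]$, as in \eqref{grad}.
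\end{remark}

\section{Convergence}\label{SConv}
\subsection{Assumptions and main result}
From now on $(y,u,p)$ denotes a solution of the state equation and of \eqref{KKT}. We write
\[
f(y,u)=-Ay+g(y,u),\qquad H(y,u,p)=p\T g(y,u).
\]
The matrix $A$ contains the stiffness. The splitting is used only in the analysis.

As in the theory of semilinear parabolic equations \cite{Henry}, we use two norms $\|\cdot\|_X\le M\|\cdot\|_Z$ on $\R^m$. They are complexified where needed, and their duals with respect to $p\T y$ are $\|\cdot\|_{X^*}$ and $\|\cdot\|_{Z^*}$. On $\R^d$ we use the Euclidean norm. The assumptions are as follows.
\begin{itemize}
\item[(A1)]
\emph{Nonstiff case:} $A=0$, the two norms coincide, and we put $\theta=1/2$.

\emph{Stiff case:} the method is strongly $A(\vartheta)$-stable, and there is $0<\theta<1$ such that, for $\lambda=0$ and for $|\arg\lambda|\ge\vartheta$, the resolvent $R_\lambda=(\lambda-A)^{-1}$ exists with
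\[
\|R_\lambda\|_{X\to X}+\|R_\lambda\|_{Z\to Z}\le\frac M{1+|\lambda|},\qquad
\|R_\lambda\|_{X\to Z}\le\frac M{(1+|\lambda|)^\theta}.
\]
\item[(A2)]
$\|y(t)\|_Z,\|p(t)\|_{X^*}\le M$. Within distance $1/M$ of the solution, the maps $g:Z\times\R^d\to X$ and $\nabla\CC:Z\to X^*$ are of class $C^{q+2}$ and $C^2$, respectively, with norms at most $M$.
\item[(A3)]
For $v\in L^\infty(0,T;\R^d)$ and $\dot y'=f_y\dot y+f_uv$, $\dot y(0)=0$, the second variation is coercive:
\[
\dot y(T)\T\nabla^2\CC\,\dot y(T)+\int_0^T\big(\dot y\T H_{yy}\dot y+2\dot y\T H_{yu}v+v\T H_{uu}v\big)\,dt\ge\frac1M\|v\|_{L^2}^2 .
\]
\item[(A4)]
$(y,u,p)$ is H\"older continuous in $Z\times\R^d\times X^*$ with an exponent $0<\varepsilon\le1$ and constant $M$.
\end{itemize}
Constants $C$, and the rates in all limits $N\to\infty$, may depend on $T,M,\vartheta,\theta,\varepsilon,\varphi$ and the method. They do not depend on $m$ or on the size of $A$.

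With $d(t)=\min(t,T-t)$ we shall need the bounds
\begin{equation}\label{reg}
\|y^{(l)}(t)\|_Z+\|p^{(l)}(t)\|_{X^*}\le C\,d(t)^{\varepsilon-l},\qquad0<t<T,\quad1\le l\le q+1.
\end{equation}
For $\Uad=\R^d$ they follow from (A1)--(A4), see Lemma~\ref{LReg}.

\begin{theorem}\label{TMain}
Let the method \eqref{LMM} be strongly zero-stable and of order at least $q$. Assume (A1)--(A4) and $\gamma>q/\varepsilon$. If $\Uad\ne\R^d$, assume also \eqref{reg}. Then there are $N_0$ and $C$, independent of $m$ and of the stiffness, such that for $N\ge N_0$ the discretization of \eqref{OCP} by the graded scheme \eqref{grad} has a strict local minimizer with
\begin{align*}
\max_{0<n<N}\Big(\|Y_n-y(t_n)\|_Z+\|P_n-p(t_n)\|_{X^*}+|U_n-u(t_n)|\Big)&\le CN^{-q},\\
\|y_h(T)-y(T)\|_Z&\le CN^{-q}.
\end{align*}
\end{theorem}

For smooth nonstiff problems one may take $\varepsilon=1$ and any $\gamma>q$. The method may then be explicit.

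We note three facts for the proof. First, testing (A3) with controls of small support gives
\begin{equation}\label{leg}
H_{uu}\ge M^{-1}I\quad\mbox{on }[0,T].
\end{equation}
Second, (A1) is invariant under the replacement $(A,X,Z)\to(A\T,Z^*,X^*)$. Third, the usual contour integral gives, for $0<t\le T$,
\begin{equation}\label{semi}
\|A^le^{-tA}\|_{Z\to Z}\le C_lt^{-l},\qquad\|e^{-tA}\|_{X\to Z}\le Ct^{\theta-1}.
\end{equation}

\subsection{Stability of the discrete optimality system}
This subsection applies to any sequence of schemes \eqref{RKf} with positive weights that are uniquely solvable for the linear equation $y'=-Ay+G(t)$. We denote $y_h(T)$ by $Y_\infty$ and put $t_\infty=T$. The discrete solution of the linear equation has the form $Y_n=Y_n^0+\sum_jS_{nj}b_jG_j$, where $Y^0$ is the solution for $G=0$. The discrete optimality system is equivalent to
\begin{equation}\label{dKKT}
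\begin{split}
Y_n&=Y_n^0+\sum_jS_{nj}b_j\,g(Y_j,U_j)\qquad(\mbox{including }n=\infty),\\
P_j&=S_{\infty j}\T\nabla\CC(Y_\infty)+\sum_{n\neq\infty}S_{nj}\T b_n\,g_y(Y_n,U_n)\T P_n,\\
0&\in H_u(Y_j,U_j,P_j)+N_U(U_j).
\end{split}
\end{equation}
Let $\delta_N$ be the largest defect of the exact nodal values in the first two equations, measured in $Z$ and $X^*$, respectively. It is the error of the scheme and of its adjoint for two \emph{linear} equations with known inhomogeneities.

Put $\xi_N=T/\sum_jb_j$. Divide $[0,T)$ into consecutive intervals $I_j$ of length $\xi_Nb_j$, and put $I_\infty=\{T\}$. Stage vectors are identified with step functions. Define $S_N(t,s)=S_{nj}/\xi_N$ on $I_n\times I_j$. Let $S(t,s)=e^{-(t-s)A}$ for $s<t$, and $S(t,s)=0$ otherwise. We require:
\begin{itemize}
\item[(K1)] $\xi_N\to1$ and $\max_j\sup_{t\in I_j}|t-t_j|\to0$.
\item[(K2)] $\|S_{\infty j}\|_{X\to X}\le C$ and $\|S_N(t,s)\|_{X\to Z}\le C|t-s|^{\theta-1}$. For every $\eta>0$, moreover, $\sup_{|t-s|\ge\eta}\|S_N(t,s)-S(t,s)\|_{X\to Z}\to0$.
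\end{itemize}

\begin{lemma}\label{LStab}
Assume (A1)--(A4), (K1), (K2) and $\delta_N\to0$. For large $N$, the system \eqref{dKKT} has a solution within distance $C\delta_N$ of the exact nodal values, in the maximum norm of $Z\times X^*\times\R^d$. It is a strict local minimizer of the discrete problem.
\end{lemma}
\pf \emph{Step 1: the linearized equations.} Derivatives are taken at the exact nodal values. For a control vector $V$ consider
\begin{equation}\label{lin}
\begin{split}
\dot Y_n&=\sum_jS_{nj}b_j\big(g_y\dot Y_j+g_uV_j\big),\\
\dot P_j&=S_{\infty j}\T\nabla^2\CC\,\dot Y_\infty+\sum_{n\ne\infty}S_{nj}\T b_n\big(g_y\T\dot P_n+H_{yy}\dot Y_n+H_{yu}V_n\big).
\end{split}
\end{equation}
By (K2), the integral operator with kernel $S_N$ converges in norm to the one with kernel $S$, as a map from bounded $X$-valued to bounded $Z$-valued functions. The same holds for the transposed kernels, from $Z^*$ to $X^*$. The coefficients converge uniformly by (K1), (A2) and (A4).

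The limiting equations are Volterra equations with kernels bounded by $C|t-s|^{\theta-1}$. Their Neumann series give uniformly bounded inverses. Hence, for large $N$, both equations in \eqref{lin} are uniquely solvable with uniform bounds in the maximum norm, also with additional inhomogeneities. Furthermore, if $\dot y$ belongs to $v=V$ as in (A3), then
\begin{equation}\label{linconv}
\sup_{0\le t\le T}\|\dot Y(t)-\dot y(t)\|_Z\le o(1)\|V\|_\infty .
\end{equation}
Define
\[
\KK_NV=H_{uy}\dot Y+g_u\T\dot P,\qquad\HH_NV=H_{uu}V+\KK_NV.
\]
In \eqref{lin}, $V$ occurs only under the integral operators. Thus for every $\eta>0$
\begin{equation}\label{smooth}
\|\KK_NV\|_\infty\le C\sup_t\int_0^T|t-s|^{\theta-1}|V(s)|\,ds\le\eta\|V\|_\infty+C_\eta\|V\|_{L^2}.
\end{equation}

\emph{Step 2: coercivity.} It follows from \eqref{lin} that $\HH_N$ is self-adjoint for the product $\sum_jb_jV_j\T V_j'$. Its quadratic form is
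\[
\dot Y_\infty\T\nabla^2\CC\,\dot Y_\infty+\sum_jb_j\big(\dot Y_j\T H_{yy}\dot Y_j+2\dot Y_j\T H_{yu}V_j+V_j\T H_{uu}V_j\big).
\]
By \eqref{linconv} and (A3), this is at least $M^{-1}\|V\|_{L^2}^2-o(1)\|V\|_\infty^2$.

Suppose that $\HH_NV=\mu V$ with $V\ne0$ and $\mu\le1/(2M)$. Then $(H_{uu}-\mu)V=-\KK_NV$, and \eqref{leg} gives $\|V\|_\infty\le2M\|\KK_NV\|_\infty$. By \eqref{smooth}, $\|V\|_\infty\le C\|V\|_{L^2}$. The lower bound for the quadratic form now gives $\mu\ge M^{-1}-o(1)$, a contradiction for large $N$. So all eigenvalues of $\HH_N$ exceed $1/(2M)$.

\emph{Step 3: the linear variational inequality.} By coercivity and $b_j>0$, the inclusions $r_j\in(\HH_NV)_j+N_U(V_j)$ have a unique solution for every $r$. The differences $\bar V$, $\bar r$ of two solutions and their data satisfy $\bar V_j\T(\HH_N\bar V-\bar r)_j\le0$ for each $j$. Summation with the weights gives $\|\bar V\|_{L^2}\le C\|\bar r\|_\infty$. The single inequalities and \eqref{leg} give $\|\bar V\|_\infty\le M\|\KK_N\bar V-\bar r\|_\infty$. With \eqref{smooth} we conclude that $\|\bar V\|_\infty\le C\|\bar r\|_\infty$.

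\emph{Step 4: the nonlinear system.} Write \eqref{dKKT} as $0\in\Phi(x)+\NN(x)$, where $x=(Y,P,U)$ and $\NN$ contains the normal cones. The exact nodal values $x^\star$ satisfy $e\in\Phi(x^\star)+\NN(x^\star)$ with $\|e\|\le\delta_N$. By Steps 1 and 3, the inclusion
\[
r\in\Phi'(x^\star)(x-x^\star)+\NN(x)
\]
has a unique solution $x=\Psi(r)$, and $\Psi$ has a uniform Lipschitz constant. By (A2) and (K2), $\Phi'$ is uniformly Lipschitz near $x^\star$.

Therefore $x\mapsto\Psi\big(\Phi'(x^\star)(x-x^\star)-\Phi(x)\big)$ has Lipschitz constant $1/2$ in a ball of fixed radius around $x^\star$. It moves $x^\star=\Psi(e-\Phi(x^\star))$ by at most $C\delta_N$. For large $N$ it has a fixed point within distance $C\delta_N$ of $x^\star$, and this point solves \eqref{dKKT}.

At this point the linearized state equation is still invertible, so $Y$ is locally a smooth function of $U$. The Hessian of the reduced objective, represented in the weighted product, differs from $\HH_N$ by $O(\delta_N)$ in the operator norm induced by the maximum norm. The difference is self-adjoint, so its eigenvalues are $O(\delta_N)$. Hence the Hessian is positive definite, and the stationary point is a strict local minimizer.\qed

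\subsection{The propagator of the graded scheme}
For the graded scheme $S_{nj}=s_{nj}(A)$, where the rational functions $s_{nj}$ solve
\begin{equation}\label{volt}
s_{nj}(\lambda)=\omega_{n-j}-\lambda\sum_{i=j}^n\omega_{n-i}b_is_{ij}(\lambda),\qquad s_{\infty j}=\lim_{n\to\infty}s_{nj}.
\end{equation}
We use this definition for all $j\ge1$. Then $s_{nj}=\omega_{n-j}$ for $j\ge N$, and $s_{nj}=0$ for $n<j$. The difficulty is that the steps $b_n$ degenerate at both ends, where their ratios are not close to one.

\begin{lemma}\label{LProp}
Under (A1), the graded scheme satisfies (K1), (K2) and $\|S_{nj}\|_{Z\to Z}\le C$.
\end{lemma}
\pf Since $\varphi'$ has bounded variation, $\sum_{i\le n}b_i=t_n+O(1/N)$. This proves (K1). In the nonstiff case the other assertions follow from \eqref{omega}.

In the stiff case let $1\le j<N$, $j\le n\le\infty$, $\sigma=b_j+\dots+b_n$ and $\lambda\in\Sigma$. We claim that
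\begin{align}
|s_{nj}(\lambda)|&\le\frac C{1+|\lambda|\sigma},\label{s1}\\
|s_{nj}(\lambda)-\omega_{n-j}|&\le C|\lambda|\sigma,\label{s2}\\
|s_{nj}(\lambda)-e^{-\lambda\sigma}|&\le C_r\big(\rho^{n-j}+N^{-1}\big)\qquad\mbox{for }|\lambda|\le r.\label{s3}
\end{align}
It suffices to treat finite $n$. Put $z_i=\lambda b_i$ and write $s_{nj}=\sum_l\beta_lx_{n-l}$, where $x_n=0$ for $n<j$ and
\[
\sum_{l=0}^k(\alpha_l+z_n\beta_l)x_{n-l}=\delta_{nj}.
\]
The vectors ${\bf x}_n=(x_n,\ldots,x_{n-k+1})\T$ satisfy $|{\bf x}_j|\le C/(1+|z_j|)$ and ${\bf x}_n=B(z_n){\bf x}_{n-1}$ for $n>j$. The companion matrix $B(z)$ is smooth on the compact subset $\Sigma\cup\{\infty\}$ of the Riemann sphere. Its spectral radius is less than one except at $z=0$. Near $z=0$ it has a simple eigenvalue $1-z+O(z^2)$, and the other eigenvalues stay in a disc of radius less than one.

Consequently, near each point of $\Sigma\cup\{\infty\}$ there are $c>0$ and a smooth positive definite matrix $E(z)$ with
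\begin{equation}\label{lyap}
B(z)^*E(z)B(z)\le e^{-2c\min(|z|,1)}E(z).
\end{equation}
Away from $0$ a constant matrix will do. Near $0$ one splits off the simple eigenvalue by a smooth similarity transformation and uses $\vartheta<\pi/2$. Since \eqref{lyap} is linear in $E$, a finite partition of unity yields one such matrix on all of $\Sigma\cup\{\infty\}$.

The points $z_i$ lie on one ray. Passing from the norm defined by $E(z_{i-1})$ to the one defined by $E(z_i)$ therefore costs at most the factor $\exp\big(C\,\big|\arctan|z_i|-\arctan|z_{i-1}|\big|\big)$. The function $\varphi'$ is monotone near $0$ and near $1$, and $\log\varphi'$ is Lipschitz in between. So the total variation of $\arctan(a\varphi')$ is bounded uniformly in $a>0$, and the product of all these factors is bounded. We obtain
\begin{equation}\label{s0}
|s_{nj}(\lambda)|\le\frac{Ce^{-cm_0}}{1+|z_j|},\qquad m_0=\sum_{i=j}^n\min(|z_i|,1).
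\end{equation}

By \eqref{phi}, $b_i\le C(1+i-i')^{\gamma-1}b_{i'}$ for $1\le i'\le i<N$. At most $m_0$ indices $i\in[j,n]$ have $|z_i|>1$. From each of them, at most $m_0$ steps backwards lead either to $j$ or to an index $i'$ with $|z_{i'}|\le1$. Hence
\[
1+|\lambda|\sigma=1+\sum_{i=j}^n|z_i|\le C(1+m_0)^\gamma(1+|z_j|).
\]
Together with \eqref{s0} this proves \eqref{s1}. The bound \eqref{s2} follows from \eqref{s1} and \eqref{volt}. For $|\lambda|\le r$, \eqref{omega} and $b_i\le C/N$ show that both $s_{nj}$ and $\exp(-\lambda(b_j+\dots+b_n))$, as sequences in $n$, solve
\[
w_n=1-\lambda\sum_{i=j}^nb_iw_i+O\big(\rho^{n-j}+N^{-1}\big).
\]
The discrete Gronwall lemma gives \eqref{s3}.

Now use $S_{nj}=\frac1{2\pi i}\int_{\partial\Sigma}s_{nj}(\lambda)R_\lambda\,d\lambda$. From \eqref{s1} and (A1),
\[
\|S_{nj}\|_{X\to Z}\le C\int_0^\infty\frac{dr}{(1+r\sigma)r^\theta}\le C\sigma^{\theta-1}.
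\]
Since $|t-s|\le\xi_N\sigma$ on $I_n\times I_j$, this is the kernel bound in (K2).

By \eqref{s1} and \eqref{s2}, the function $s_{nj}(\lambda)-\omega_{n-j}/(1+\lambda\sigma)$, with $\omega_\infty=1$, is bounded by $C\min\big(|\lambda|\sigma,(|\lambda|\sigma)^{-1}\big)$. Its contour integral is therefore bounded both in $X$ and in $Z$, and so is $(I+\sigma A)^{-1}$. This bounds $S_{nj}$ in both norms.

Finally, if $t-s\ge\eta$, then $\sigma=t-s+O(1/N)$ and $n-j\ge\eta N/C$ for large $N$. In the contour integral for $S_{nj}-e^{-(t-s)A}$, the integrand tends to zero on bounded sets by \eqref{s3}. Its norm from $X$ to $Z$ is at most $C_\eta(1+|\lambda|)^{-1-\theta}$. If $s-t\ge\eta$, both kernels vanish for large $N$. This completes (K2).\qed

\subsection{Regularity and proof of the main result}
\begin{lemma}\label{LReg}
If $\Uad=\R^d$, then (A1)--(A4) imply \eqref{reg}.
\end{lemma}
\pf By $H_u=0$, \eqref{leg} and the implicit function theorem, $u$ is locally a function of $x=(y,p)$. Its derivatives up to order $q+1$ are bounded by $C$ along the solution. Hence
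\[
y'=-Ay+G(x),\qquad-p'=-A\T p+\hat G(x),
\]
where $G$ and $\hat G$ have bounded derivatives up to order $q+1$ as maps from $Z\times X^*$ to $X$ and $Z^*$. Since $m$ is finite, the numbers $m_l=\sup_td(t)^{l-\varepsilon}\|x^{(l)}(t)\|$ are finite for $1\le l\le q+1$. We have to bound them uniformly.

Suppose that $m_1,\ldots,m_{l-1}\le C$. By the chain rule,
\[
\|\partial_t^lG(x(t))\|_X\le C(1+m_l)\,d(t)^{\varepsilon-l}.
\]
Fix $t\in(0,T)$ and $\varrho=\eta d(t)$ with $0<\eta\le1/2$. Take a cut-off function $\chi$ that vanishes up to $t-\varrho$, equals one from $t-\varrho/2$ on, and satisfies $|\chi^{(i)}|\le C\varrho^{-i}$. Variation of constants for $\chi y^{(l)}$ gives
\[
y^{(l)}(t)=\int_{t-\varrho}^te^{-(t-s)A}\Big(\chi'(s)\,\partial_s^l\big(y(s)-y(t)\big)+\chi(s)\,\partial_s^lG(x(s))\Big)ds .
\]
Integrate the first term by parts $l$ times. By \eqref{semi} and (A4), its $Z$-norm is at most $C\varrho^{\varepsilon-l}$. Since $d(s)\ge d(t)/2$ in the integral, the second term is at most $C\varrho^\theta(1+m_l)d(t)^{\varepsilon-l}$. The same estimates hold for $p$ with time reversed. Thus
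\[
m_l\le C\eta^{\varepsilon-l}+C\eta^\theta(1+m_l),
\]
and a small fixed $\eta$ gives $m_l\le C$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{TMain}:} By Lemmas~\ref{LStab}--\ref{LReg} it remains to show that $\delta_N\le CN^{-q}$. Put $\hat y=y\circ\varphi$. From \eqref{reg} and \eqref{phi},
\[
\|\hat y^{(l)}(\tau)\|_Z\le C\big(\tau(1-\tau)\big)^{\gamma\varepsilon-l},\qquad0<\tau<1,\quad1\le l\le q+1 .
\]
Because $\gamma\varepsilon>q$, the function $\hat y$ belongs to $C^q(\R)$, and $\hat y^{(q)}$ is absolutely continuous with $\int\|\hat y^{(q+1)}\|_Z\,d\tau\le C$. By the Peano kernel theorem, the defects
\[
d_n=\sum_l\alpha_l\,\hat y\Big(\frac{n-l}N\Big)-\frac1N\sum_l\beta_l\,\hat y'\Big(\frac{n-l}N\Big)
\]
satisfy $\sum_{n\ge1}\|d_n\|_Z\le CN^{-q}$. This includes the first and last steps.

Let $e_n$ be the error of the graded scheme for $y'=-Ay+G$ with $G(t)=g(y(t),u(t))$. Then $e_n=0$ for $n\le0$ and
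\[
\sum_l\alpha_le_{n-l}+\sum_l\beta_lb_{n-l}Ae_{n-l}=d_n .
\]
If $A=0$, the bounded coefficients of $1/\alpha$ give $\|e_n\|_Z\le CN^{-q}$. In the stiff case $1/\beta$ has summable coefficients. So $d_n=\sum_l\beta_l\tilde d_{n-l}$ with $\sum_n\|\tilde d_n\|_Z\le CN^{-q}$. Then $e_n=\sum_jS_{nj}\tilde d_j$, and Lemma~\ref{LProp} gives the same bound. In both cases it persists for $n\to\infty$. This bounds the first defect in \eqref{dKKT}.

By \eqref{gradadj}, the second defect is the error of the graded scheme for the adjoint equation in reversed time. Its data are $A\T$, $Z^*$, $X^*$ and $T-\varphi(1-\tau)$, which satisfy the same assumptions. So the same argument applies.\qed

\begin{remark}
With active control constraints, \eqref{reg} is a real restriction, because it usually fails at junction points. We make no claim of order $q$ in that case. Lemma~\ref{LStab} does not use \eqref{reg} and still reduces the error to $\delta_N$.
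\end{remark}

\section{Construction of methods}\label{SConstr}
\subsection{Boundary steps that attain the barrier}
\begin{theorem}\label{TSharp}
Every strongly zero-stable method of order $q\ge2$ has fixed boundary steps with positive weights and the following property. In the nonstiff case, under (A2)--(A4) and for $y,p\in C^{q+1}[0,T]$, the discrete problem has for small $h$ a strict local minimizer whose state, adjoint and control errors are $O(h^{\lfloor q/2\rfloor+1})$ in the maximum norm.
\end{theorem}
\pf Let $\nu=\lfloor q/2\rfloor$ and $t_n=nh$, and let $\PP_\nu$ be the polynomials of degree at most $\nu$. On $\PP_\nu\times\PP_\nu$ at most one term of the sum in \eqref{Qform} survives. Hence
\[
Q_n(\pi,v)=\tilde\mu_n(\pi v),\qquad
\tilde\mu_n(w)=\mu_n(w)+(-1)^\nu c_q\binom q\nu^{-1}h^qw^{(q)}\quad(w\in\PP_{2\nu}).
\]
We use discontinuous Galerkin steps with this flux.

Fix an integer $\ell\geq k$ and put $\ell'=N-\ell-1$. The starting and end stages have as nodes the $2\nu$ Gauss points of $[0,t_\ell]$ and $[t_{\ell'},T]$, respectively. Sums over these stages are denoted by $\sum^-$ and $\sum^+$. Their weights are defined by
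\begin{equation}\label{quad}
{\sum}^-b_jw'(t_j)=\tilde\mu_\ell(w)-w(0),\qquad
{\sum}^+b_jw'(t_j)=w(T)-\tilde\mu_{\ell'}(w)\qquad(w\in\PP_{2\nu}).
\end{equation}
The starting step determines $v\in\PP_\nu^m$, with stage values $Y_j=v(t_j)$, from
\begin{equation}\label{DGs}
Q_\ell(\pi,v)=\pi(0)y_0+{\sum}^-b_j\big(\pi'(t_j)Y_j+\pi(t_j)F_j\big)\qquad(\pi\in\PP_\nu).
\end{equation}
Then \eqref{LMM} is used for $\ell<n\le\ell'$, with the starting values $v(t_s)$ and $v'(t_s)$ in place of $Y_s$ and $F_s$ for $s\le\ell$. The end step determines another $v\in\PP_\nu^m$, again with $Y_j=v(t_j)$, from
\begin{equation}\label{DGe}
\pi(T)v(T)=\QQ_{\ell'}(\tilde\pi;Y,F)+{\sum}^+b_j\big(\pi'(t_j)Y_j+\pi(t_j)F_j\big)\qquad(\pi\in\PP_\nu),
\end{equation}
and $y_h(T)=v(T)$.

Scale each block to $[0,1]$ and let $\ell\to\infty$. The weights tend to the Gauss weights. The bilinear form that defines $v$ tends to $\pi(1)v(1)-\int_0^1\pi'v$. This form is nonsingular: if it vanishes for all $\pi$, then $\pi=v$ gives $v(0)=v(1)=0$, and $\pi=v'$ gives $v'=0$. We fix $\ell$ so large that the weights are positive and both steps are uniquely solvable for given $F$.

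By \eqref{quad}, both steps are exact for solutions in $\PP_\nu$. Zero-stability and $\nu+1\le q$ show that the first defect in \eqref{dKKT} is $O(h^{\nu+1})$.

Put $b_n=h$ in the regular steps. Adding \eqref{DGs}, \eqref{DGe} and the identities of Lemma~\ref{LFlux}a) gives, for arbitrary data $F$,
\begin{equation}\label{sbp}
\pi(T)y_h(T)-\pi(0)y_0=\sum_nb_n\big(\pi'(t_n)Y_n+\pi(t_n)F_n\big)\qquad(\pi\in\PP_\nu).
\end{equation}
The case $\pi=1$ shows that the $b_n$ are indeed the weights of the scheme.

Now take scalar data $y_0=0$ and $F_n=\delta_{nj}/b_j$, so that $Y_n=\kappa_{nj}$ and $y_h(T)=1$. By zero-stability the $\kappa_{nj}$ are bounded. In the regular steps after $j$ they tend geometrically to a constant. This constant is $1$, because $\QQ_n(1;Y,F)=1$ there and $Q_n(1,1)=1$. The end step reproduces constants. Thus (K1) and (K2) hold.

For the same data, repeat the derivation of \eqref{sbp} with local Taylor polynomials of $p$. Use degree $q$ in each regular step and degree $\nu$ in the two blocks. All $Y_s$ and $hF_s$ are bounded. A change of the polynomial therefore costs $O(h^{q+1})$ between regular steps and $O(h^{\nu+1})$ at a block. Replacing the polynomial by $p$ within a block also costs $O(h^{\nu+1})$. The result is
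\[
p(T)=p(t_j)+\sum_n\kappa_{nj}b_np'(t_n)+O(h^{\nu+1}),
\]
which bounds the second defect in \eqref{dKKT}. Lemma~\ref{LStab} completes the proof.\qed

\medskip
For BDF we obtain the following orders of the control.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
&BDF2&BDF3&BDF4&BDF5&BDF6\\\hline
uniform grid, best fixed boundary steps&2&2&3&3&4\\
graded scheme&2&3&4&5&6\\\hline
\end{tabular}
\end{center}

\subsection{Stiffly stable formulas of any order}
It is known that $A(\vartheta)$-stable multistep methods exist for every order \cite{GS}, \cite[Section V.2]{HW}. We give a short construction with the strong stability required in (A1).

\begin{lemma}\label{LHigh}
For every $q$ and every $\vartheta<\pi/2$ there is a strongly zero-stable and strongly $A(\vartheta)$-stable method of order at least $q$ with $\beta\equiv1$.
\end{lemma}
\pf For an integer $J\geq1$ substitute $z=-J^{-1}\log(1-x)$ into $z/(1-e^{-z})$. This gives a series $1+\sum_{l\ge1}a_lx^l$, where each $a_l$ is $O(1/J)$. Put
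\[
\alpha(\zeta)=(1-\zeta)\tilde\alpha(\zeta),\qquad\tilde\alpha(\zeta)=1+\sum_{l=1}^{q-1}a_l(1-\zeta^J)^l .
\]
Then $\alpha(e^{-z})=z+O(z^{q+1})$. For large $J$ we have $|\tilde\alpha-1|<\cos\vartheta$ on the closed unit disc. So $\tilde\alpha$ has no zero there, and $|\arg\alpha(\zeta)|<\pi-\vartheta$ for $\zeta\ne1$.\qed

\medskip
By Theorem~\ref{TMain}, every order can thus be reached uniformly in the stiffness, with one equation of implicit Euler type per step.

\section{Boundary control of a heat equation}\label{SHeat}
Consider the problem of minimizing $\frac12\|w(T)-w_d\|_{L^2}^2+\frac12\int_0^Tu^2\,dt$ subject to
\[
w_t=w_{xx}+a(w)\ \mbox{ in }(0,1),\qquad w_x(t,0)=0,\quad w_x(t,1)=u(t),\quad w(0)=w_0 .
\]
The function $a$ is smooth and $w_0,w_d\in H^1(0,1)$. No compatibility of the data with the boundary conditions is assumed.

Discretize in space by the Galerkin method with any finite number of leading cosine modes. Let $A=I-\partial_x^2$ on this space, and put
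\[
\|y\|_Z=\|A^{1/3}y\|_{L^2},\qquad\|y\|_X=\|A^{-1/3}y\|_{L^2}.
\]
Then $X^*=Z$, and (A1) holds with $\theta=1/3$ and any $\vartheta$. The integral of $u^2/2$ is carried by an extra scalar variable. It is given the entry $1$ in $A$, which is compensated in $g$.

The space $Z$ embeds into $C[0,1]$ uniformly in the number of modes. By duality, finite measures are uniformly bounded in $X$. This applies to the Dirac measure at $x=1$, through which the control acts, and to $a(w)$ and its derivatives. So (A2) holds for every family of semidiscrete solutions with $\|y\|_Z$, $\|p\|_Z$ and $|u|$ bounded.

For such a family, $\|A^{5/6}e^{-tA}\|\le Ct^{-5/6}$ shows that $y$ is bounded in $H^1$. The same then holds for $p(T)$ and for $p$. Since $\|(e^{-tA}-I)y\|_Z\le t^{1/6}\|A^{1/2}y\|_{L^2}$, variation of constants shows that $y$, $p$ and $u=-p(\cdot,1)$ are H\"older continuous with $\varepsilon=1/6$. Thus only boundedness and the coercivity (A3) remain as hypotheses.

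For $a=0$ both are automatic. The second variation is at least $\|v\|_{L^2}^2$. Comparison with $u=0$ bounds $\|u\|_{L^2}$. Moreover,
\[
\|u\|_\infty\le C\|p(T)\|_Z\le C+C\int_0^T(T-s)^{-2/3}|u(s)|\,ds\le C+\tfrac12\|u\|_\infty+C\|u\|_{L^2},
\]
which bounds $u$, and hence $y$ and $p$.

Consequently, for $\gamma>6q$, the graded BDF scheme of order $q\le6$ approximates the semidiscrete optimal control with error at most $CN^{-q}$ at all nodes. The formulas of Lemma~\ref{LHigh} do so for every $q$. The constant is independent of the number of modes, although the time derivatives of the solution are in general not bounded uniformly in that number.

\section{Summary}
The flux of a multistep method of order $q$ contains a term of size $h^q$ that boundary steps cannot absorb. On uniform grids it limits the order of the control to $\lfloor q/2\rfloor+1$, and modified Galerkin steps attain this order. A time transformation that is flat at both ends removes the obstruction and makes boundary steps unnecessary. It also resolves the end-point singularities of parabolic control problems. State, adjoint and control then converge with order $q$, and for strongly $A(\vartheta)$-stable methods they do so uniformly in the stiffness.

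The results are asymptotic, and we have not optimized $\gamma$ or $\psi$ or tested the schemes numerically. Full order on nonsmooth adaptive grids and across junctions of control constraints is not covered.

\end{document}
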